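\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CP}{\C P}
\newcommand{\RP}{\R P}
\newcommand{\Cl}{\mathit{Cl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Integral spectral invariants and non-displaceability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tonkonog and Vianna that the
Chekanov-type tori $T_a\subset\CP^2$, $0<a\le 1/9$, cannot be displaced
from the Clifford torus. The proof uses no holomorphic curves with boundary
on a non-monotone Lagrangian. It covers all $a\le 1/3$, and also shows that
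these tori cannot be displaced from themselves.
\end{abstract}

\maketitle

\section{Introduction}

Tonkonog and Vianna \cite{TV} developed low-area Floer theory to prove the
rigidity of a continuous family of Lagrangian tori in $\CP^2$. In this paper
we deduce their theorem from the standard properties of Hamiltonian spectral
invariants. The family runs from $\RP^2$, which is known to be rigid in
characteristic two, to the monotone Chekanov torus, which is known to be rigid
in characteristic zero. Working over the integers, we show that these two
facts force every torus in between to be rigid.

\subsection{A family of tori in the projective plane}
Let $X=\CP^2$, with lines of area~$1$. Write its points as $[z]$, where
$z=x+iy$ is a unit vector and $x,y\in\R^3$. Put
$$
\mu([z])=2\,x\times y\in\R^3,\qquad F=\mu_3,\qquad G=|\mu|\in[0,1].
$$
For $a\in(0,1)$, consider the hypersurface and the Lagrangian torus
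$$
\Sigma_a=\{G=a\},\qquad T_a=\{F=0,\ G=a\}\subset\Sigma_a.
$$
These are the tori of \cite{Wu,TV}, written in the coordinates of Oakley and
Usher \cite{OU}; see also \cite{LoZh}. The torus $T_{1/3}$ is the monotone
Chekanov torus \cite[Theorem~1.2]{OU}. The Clifford torus is
$T_\Cl=\{|z_1|=|z_2|=|z_3|\}$.

\begin{theorem}\label{th:main}
For every $a\in(0,1/3]$ and every Hamiltonian diffeomorphism $\phi$ of $\CP^2$,
$$
T_a\cap\phi(T_\Cl)\neq\emptyset
\qquad\text{and}\qquad
T_a\cap\phi(T_a)\neq\emptyset.
$$
\end{theorem}

The first assertion for $a\le 1/9$ is \cite[Theorem~1.2]{TV}, the result we
set out to reprove. The second is \cite[Conjecture~1.1]{TV}, which is still
listed as open in \cite{LoZh}. Its analogue in $\CP^1\times\CP^1$ is due to
Fukaya, Oh, Ohta and Ono \cite{FOOO}.

\begin{remark}
In \cite{TV} the theorem is derived from a general criterion
\cite[Theorem~1.5]{TV}, whose variants also apply to other del Pezzo surfaces.
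We bypass that criterion. Neither it nor those other applications are
reproved here.
\end{remark}

\subsection{Lagrangian rigidity from integral spectral invariants}
For a non-zero integer $m$ and a Hamiltonian $H$, let $c(m,H)$ be the spectral
invariant of the class $m[X]$ in Floer homology with coefficients in $\Z$. Its
definition is recalled in Section~\ref{sec:hyp}. By a \emph{function} on $X$ we
mean a smooth autonomous Hamiltonian.

\begin{definition}
A compact set $Z\subset X$ is \emph{negligible} if there are an open set
$U\supset Z$ and a constant $C$ such that $c(1,H)\le C$ for all functions $H$
supported in $U$.
\end{definition}

Compact subsets of negligible sets are negligible. So are displaceable compact
sets, by Lemma~\ref{lem:props}(iii) below. Our main step is the following.

\begin{theorem}\label{th:hyp}
For $a\in(0,1/3]$, the hypersurface $\Sigma_a$ is not negligible.
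\end{theorem}

We also need two easy lemmas. The first is the familiar stem argument of Biran,
Entov and Polterovich \cite{BEP,EP06}. The second collects well-known
properties of $F$ and $G$.

\begin{lemma}\label{lem:stem}
Let $\Phi\colon X\to\R^d$ be a smooth map with Poisson commuting components,
and let $P\subset\R^d$ be compact. If $\Phi^{-1}(p)$ is negligible for each
$p\in P$, then $\Phi^{-1}(P)$ is negligible.
\end{lemma}

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item[(i)] The functions $F$ and $G^2$ Poisson commute, and each level set
$\{F=t\}$ with $t\neq0$ is displaceable.
\item[(ii)] Put $r=G/2$. Then $\{r=0\}=\RP^2$. The set $Y=\{0<r<1/2\}$ is
connected, and the Hamiltonian flow of $r$ on $Y$ is a free action of $\R/\Z$.
\end{enumerate}
\end{lemma}

\subsection{Application to non-displaceability}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:stem} to $\Phi=(F,G^2)$ and $P=[-a,a]\times\{a^2\}$, so
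that $\Phi^{-1}(P)=\Sigma_a$. By Lemma~\ref{lem:geom}(i), all fibres over $P$
other than $T_a$ are displaceable. Hence Theorem~\ref{th:hyp} implies that
$T_a$ is not negligible. In particular, it cannot be displaced from itself.

Now suppose that $T_a\cap\phi(T_\Cl)=\emptyset$. Take
$$
\Phi=(|z_1|^2,|z_2|^2,|z_3|^2)\circ\phi^{-1},\qquad P=\Phi(T_a).
$$
Each point of $P$ has two unequal coordinates. The transposition of the
corresponding $z_i$ is unitary, hence Hamiltonian, and its conjugate by $\phi$
displaces the fibre over that point. By Lemma~\ref{lem:stem}, the set
$\Phi^{-1}(P)$ is negligible. It contains $T_a$, a contradiction.
\end{proof}

\subsection{Relation to earlier work}
The proof in \cite{TV} builds a new invariant from least-area disks on a
non-monotone torus. It then studies a moduli space of holomorphic annuli joined
to disks by Morse flowlines, for which transversality, compactness, gluing and
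signs must be controlled. The present proof introduces no moduli space. It
quotes the basic structure of Hamiltonian Floer homology of $\CP^2$, and two
facts about monotone Lagrangians that predate \cite{TV}; see
Theorem~\ref{th:input}.

The idea of comparing $\RP^2$ over $\Z/2$ with the Chekanov torus over $\C$,
through the invariants $c(m,H)$, comes from Kawamoto and Shelukhin \cite{KS}.
They used it to show that the integral spectral norm is unbounded.

The closest work is that of Jo and Kang \cite{JK}. By classifying Floer
cylinders, they compute the integral relative symplectic cohomology of circle
bundles around symplectic divisors, and deduce that many of these bundles are
heavy over $\Z$. For the conic in $\CP^2$, their result implies
Theorem~\ref{th:hyp}, although we have not seen the consequence for the tori
recorded. Our proof of Theorem~\ref{th:hyp} is independent of theirs and
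computes no Floer differential. In place of that computation we use a $2$-adic
weight on Floer chains and a version of Struwe's monotonicity trick \cite{St}.
Following a spectral invariant through an explicit family of action spectra is
a standard device; compare \cite{Se}.

\subsection*{Structure of the article}
Section~\ref{sec:hyp} states the results we quote and proves
Theorem~\ref{th:hyp}. Section~\ref{sec:tori} proves Lemmas~\ref{lem:stem}
and~\ref{lem:geom}, and explains where the $2$-adic weight comes from.

\section{The hypersurface theorem and its proof}\label{sec:hyp}

\subsection{The context from Hamiltonian Floer theory}
We refer to \cite[Chapter~12]{MS} for the following background; see also
\cite[Section~2]{KS} for integer coefficients. The action of a loop $\gamma$
capped by a disk $u$ is
$$
\A_H(\bar\gamma)=\int_0^1H_t(\gamma(t))\,dt-\int u^*\omega,
\qquad \bar\gamma=(\gamma,u).
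$$
The actions of capped $1$-periodic orbits form the \emph{spectrum} of $H$, a
nowhere dense subset of $\R$. Adding a line to the capping changes both the
Conley--Zehnder index and the mean index by $\pm6$. We write $H\#K$ for the
Hamiltonian generating $\phi_H^t\phi_K^t$, and $\bar H$ for the one generating
$(\phi_H^t)^{-1}$. For Poisson commuting functions, $H\#K=H+K$.

For non-degenerate $H$, the Floer complex $CF(H)$ is freely generated over $\Z$
by the capped $1$-periodic orbits, and has finite rank in each degree. All
cycles below have the degree of the fundamental class. The homology in that
degree is $\Z\cdot[X]$. For non-degenerate Hamiltonians and any $\epsilon>0$,
there are the following chain maps over~$\Z$.
\begin{itemize}
\item A continuation map $CF(K)\to CF(H)$. It preserves $[X]$ and raises action
by at most $\int_0^1\max(H_t-K_t)\,dt+\epsilon$.
\item A product $CF(H)\otimes CF(K)\to CF(H\#K)$. On homology it sends
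$[X]\otimes[X]$ to $[X]$. It sends $\bar\gamma\otimes\bar\gamma'$ to a
combination of orbits of action at most
$\A_H(\bar\gamma)+\A_K(\bar\gamma')+\epsilon$.
\end{itemize}

For a field $\mathbb{K}$, let $c_{\mathbb{K}}(H)$ be the least $\tau$ such that
$[X]$ is represented in $CF(H)\otimes\mathbb{K}$ by a cycle whose orbits have
action at most $\tau$. It extends continuously to degenerate Hamiltonians. We
quote the superheaviness of the two ends of our family, in the following form.

\begin{theorem}\label{th:input}
Let $H$ be a function on $X$, and let $b\in\R$.
\begin{enumerate}
\item[(i)] If $H=b$ on $\RP^2$, then $c_{\Z/2}(nH)/n\to b$ as $n\to+\infty$
\cite{EP09}.
\item[(ii)] If $H=b$ on $T_{1/3}$, then $c_{\C}(nH)/n\to b$ as $n\to+\infty$
\cite{Wu,LeZa}.\qed
\end{enumerate}
\end{theorem}

\subsection{Weighted spectral invariants}
Let $v(n)$ be the exponent of $2$ in a non-zero integer $n$, and fix
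$\lambda\ge0$. Define the \emph{weight} of a chain
$\xi=\sum n_i\bar\gamma_i$ to be
$$
w_\lambda(\xi)=\max_{n_i\neq0}\bigl(\A_H(\bar\gamma_i)-\lambda\,v(n_i)\bigr).
$$
For non-degenerate $H$ and an integer $m\neq0$, put
$$
c_\lambda(m,H)=\inf\{w_\lambda(\xi):\ \xi\text{ is a cycle representing }m[X]\}.
$$
This number is finite. Indeed, a cycle representing $m[X]$ is not divisible by
$2^{v(m)+1}$, so it has a coefficient with $v(n_i)\le v(m)$, and there are only
finitely many generators in its degree. The usual spectral invariant is
$c=c_0$, and clearly $c_\lambda\le c$.

\begin{lemma}\label{lem:props}
The invariants $c_\lambda(m,\cdot)$ extend to all Hamiltonians, with finite
values, and have the following properties.
\begin{enumerate}
\item[(i)] $c_\lambda(m,H)-c_\lambda(m,K)\le\int_0^1\max(H_t-K_t)\,dt$.
\item[(ii)] $c_\lambda(mm',H\#K)\le c_\lambda(m,H)+c_\lambda(m',K)$.
\item[(iii)] If $\phi_K^1$ displaces an open set $U$, then
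$c(1,H)\le c(1,K)+c(1,\bar K)$ for every function $H$ supported in $U$.
\item[(iv)] $c(m,H)$ is the action of a capped $1$-periodic orbit of $H$ whose
mean index lies in $[-4,4]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda=0$ all of this is standard, and the weight changes nothing in the
proofs. Since $v(nn')=v(n)+v(n')$, $v(n+n')\ge\min(v(n),v(n'))$ and $v\ge0$,
the action estimates for the two integral chain maps above also hold for
weights. This gives (i) and (ii) in the non-degenerate case. The extension to
all Hamiltonians follows from (i), and (ii) passes to the limit.

For non-degenerate $H$, the number $c(m,H)$ is the action of a generator of
Conley--Zehnder index $\pm2$, the sign depending on conventions. The mean index
differs from this by at most $2$. Approximating an arbitrary $H$ in $C^2$ and
applying the Arzel\`a--Ascoli theorem gives (iv); compare \cite{GG}.

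Part (iii) is Ostrover's argument \cite{Os}. The spectrum of $(sH)\#K$ does not
depend on $s\in[0,1]$, so $c(1,H\#K)=c(1,K)$ by (i) and (iv). Now apply (ii) to
$H=(H\#K)\#\bar K$.
\end{proof}

Varying $m$ detects characteristic zero, as in \cite{KS}, while varying
$\lambda$ detects characteristic two.

\begin{lemma}\label{lem:coeff}
\begin{enumerate}
\item[(i)] If $c_\C(H)<\tau$, then $c(m,H)<\tau$ for some $m\neq0$.
\item[(ii)] If $c_{\Z/2}(H)<\tau$, then $c_\lambda(1,H)<\tau$ for some
$\lambda\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After increasing $H$ slightly, we may assume it is non-degenerate.

(i) The differential is an integer matrix. So a cycle over $\C$ whose orbits
have action less than $\tau$ is a linear combination of integral cycles with
the same property. If it represents $[X]$, one of these integral cycles
represents a non-zero class $m[X]$.

(ii) Let $\eta$ be a cycle over $\Z/2$ representing $[X]$ whose orbits have
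action less than $\tau$. Let $\xi$ be an integral cycle representing $[X]$.
Modulo $2$, the two differ by a boundary, and every such boundary lifts to an
integral boundary. So we may choose $\xi$ reducing to $\eta$. Then every orbit
of action at least $\tau$ has an even coefficient in $\xi$, and
$w_\lambda(\xi)<\tau$ for large $\lambda$.
\end{proof}

\subsection{Functions of $r$}

\begin{lemma}\label{lem:spec}
There are finite sets $E_j\subset\R$, $j\in\Z$, with the following property.
Let $h\colon[0,1/2]\to\R$ be smooth and constant near each endpoint, and let
$m\neq0$. Then
$$
c(m,h(r))=h(\rho)-j\rho+e
$$
for some $\rho\in[0,1/2]$ with $j=h'(\rho)\in\Z$, and some $e\in E_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geom}(ii), every point of $Y$ is the starting point of a
$1$-periodic orbit of the Hamiltonian $jr$. The capped orbits therefore form a
covering space of $Y$. On this space the action is locally constant, because
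all its points are critical. The mean index is also locally constant, because
it is twice the Maslov index of a loop of symplectic matrices. As $Y$ is
connected, every pair (action, mean index) that occurs already occurs over one
chosen point of $Y$. Over that point, at most two cappings have mean index in
$[-4,4]$. Let $E_j$ be the set of their actions. In particular, $E_0=\{0\}$.

Let $\bar\gamma$ be the capped orbit of $h(r)$ given by
Lemma~\ref{lem:props}(iv). It lies on some level $r=\rho$. If $\rho$ is $0$ or
$1/2$, then $h(r)$ is constant near $\gamma$. The index bound forces the capping
to be trivial, and the claim holds with $j=e=0$.

Otherwise $\gamma\subset Y$. Since the circle action is free, $j=h'(\rho)$ is an
integer. So $\gamma$ is also an orbit of $jr$, and
$$
\A_{h(r)}(\bar\gamma)=h(\rho)-j\rho+\A_{jr}(\bar\gamma).
$$
The linearised flow of $h(r)$ along $\gamma$ is that of $jr$, which is a loop,
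composed with the maps $\zeta\mapsto\zeta+t\,h''(\rho)\,dr(\zeta)\,V$. Here $V$
is the Hamiltonian vector field of $r$. These maps are unipotent, so they
contribute nothing to the mean index. Thus $\bar\gamma$ has the same mean index
for $jr$ as for $h(r)$, and $\A_{jr}(\bar\gamma)\in E_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hyp}}
Suppose that $\Sigma_a$ is negligible. Then so are all nearby levels of $G$,
and we may assume that $a<1/3$. Put $r_0=a/2$. There are $C,\delta>0$ with
$r_0+2\delta<1/6$ such that
\begin{equation}\label{eq:band}
c(1,K)\le C\quad\text{for all functions $K$ supported in }
\{r_0\le r\le r_0+2\delta\}.
\end{equation}
Choose a smooth function $\chi\colon\R\to[0,1]$ equal to $1$ on
$(-\infty,r_0]$ and to $0$ on $[r_0+\delta,\infty)$. We require that $\chi'<0$
between these intervals, and that $\chi'$ takes each non-zero value at most
twice. Put $H=\chi(r)$. Then $H=1$ on $\RP^2$ and $H=0$ on $T_{1/3}$.

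\begin{lemma}\label{lem:gap}
There is $k_0>0$ such that $c(m,kH)\neq k/2$ for all real $k>k_0$ and all
integers $m\neq0$.
\end{lemma}

\begin{proof}
Fix $m$ and $k>0$. We slide the step of $\chi$ across the band in
\eqref{eq:band}, setting
$$
g(s)=c\bigl(m,k\chi(r-s)\bigr),\qquad s\in[0,\delta].
$$
By Lemma~\ref{lem:props}(i), $g$ is continuous and non-decreasing. The function
$k\chi(r-\delta)-k\chi(r)$ is supported in the band and commutes with $kH$. So
Lemma~\ref{lem:props}(ii) gives
\begin{equation}\label{eq:var}
g(\delta)-g(0)\le C.
\end{equation}

Apply Lemma~\ref{lem:spec} and write $\sigma=\rho-s$. For each $s$ we obtain
\begin{equation}\label{eq:lines}
g(s)=k\chi(\sigma)-j(\sigma+s)+e,\qquad j=k\chi'(\sigma)\in\Z,\quad e\in E_j,
\end{equation}
where $0\le\sigma+s\le1/2$. For fixed $(\sigma,j,e)$, the right-hand side is an
affine function of $s$ with slope $-j=|j|$. Only finitely many affine functions
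arise in this way. Indeed, $|j|\le k\max|\chi'|$; each $j\neq0$ allows at most
two values of $\sigma$; and $j=0$ gives only the constants $0$ and $k$.

The graph of the continuous function $g$ thus lies in finitely many lines, so
$g$ is piecewise affine. By \eqref{eq:var}, one of its pieces has slope at most
$C/\delta$. Choose $s$ in that piece, away from the crossings of the lines. For
this $s$, the integer in \eqref{eq:lines} satisfies $|j|\le C/\delta$. Since
$0\le g(s)-g(0)\le C$ and $g(0)=c(m,kH)$, we get
$$
|\chi'(\sigma)|\le\frac{C}{k\delta},
\qquad
|c(m,kH)-k\chi(\sigma)|\le C',
$$
where
$$
C'=C+\frac{C}{2\delta}+\max\{|e|:\ e\in E_j,\ |j|\le C/\delta\}
$$
depends on neither $m$ nor $k$.

Let $\epsilon>0$ be the minimum of $|\chi'|$ on $\chi^{-1}([1/4,3/4])$, and put
$k_0=\max(C/(\epsilon\delta),4C')$. For $k>k_0$, the first inequality gives
$|\chi(\sigma)-1/2|>1/4$. The second then gives
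$|c(m,kH)-k/2|>k/4-C'>0$.
\end{proof}

By Theorem~\ref{th:input}, there is an integer $n>k_0$ with
$$
c_\C(nH)<n/2,\qquad c_{\Z/2}(-nH)<-3n/4.
$$
Lemma~\ref{lem:coeff} provides $m\neq0$ and $\lambda\ge0$ such that
$$
c(m,nH)<n/2,\qquad c_\lambda(1,-nH)<-3n/4.
$$
The continuous function $k\mapsto c(m,kH)-k/2$ is negative at $k=n$. By
Lemma~\ref{lem:gap}, it stays negative for all $k\ge n$. Now use
Lemma~\ref{lem:props}(ii) and $c_\lambda\le c$. For every integer $N\ge1$,
$$
c_\lambda(m,0)\ \le\ c_\lambda(m,NnH)+N\,c_\lambda(1,-nH)
\ <\ \frac{Nn}{2}-\frac{3Nn}{4}\ =\ -\frac{Nn}{4}.
$$
The left-hand side is finite and does not depend on $N$. This contradiction
proves Theorem~\ref{th:hyp}.\qed

\section{From the hypersurfaces to the tori}\label{sec:tori}

\subsection{Proof of Lemma~\ref{lem:stem}}
For $p\in P$, let $U_p$ and $C_p$ be a neighbourhood and a constant showing that
$\Phi^{-1}(p)$ is negligible. The compact set $\Phi(X\setminus U_p)$ misses $p$,
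so there is an open ball $B_p$ around $p$ with $\Phi^{-1}(B_p)\subset U_p$.
Choose finitely many smooth functions $f_i\ge0$, compactly supported in balls
$B_{p_i}$, whose sum $f$ is positive on $P$.

The set $U=\{f\circ\Phi>0\}$ is a neighbourhood of $\Phi^{-1}(P)$. Any function
$K$ supported in $U$ satisfies $K\le kf\circ\Phi$ for large $k$. The functions
$f_i\circ\Phi$ Poisson commute, so Lemma~\ref{lem:props}(i,ii) gives
$$
c(1,K)\le\sum_i c(1,kf_i\circ\Phi)\le\sum_i C_{p_i}.
$$
This bound does not depend on $K$.\qed

\subsection{Proof of Lemma~\ref{lem:geom}}
The map $\mu$ is equivariant for the action of $SO(3)\subset U(3)$. Moreover,
$$
F=\tfrac12|z_1-iz_2|^2-\tfrac12|z_1+iz_2|^2
$$
is a difference of two standard toric Hamiltonians in unitary coordinates. Its
flow is the rotation about the third axis through the angle $2\pi t$, up to a
sign fixed by conventions. By equivariance, for any unit vector $u\in\R^3$ the
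function $\mu\cdot u$ generates the same rotation about $u$.

(i) The smooth function $G^2$ is $SO(3)$-invariant, so it commutes with $F$. The
rotation $\operatorname{diag}(1,-1,-1)$ is Hamiltonian and changes the sign
of~$F$.

(ii) We have $G=0$ exactly when $x,y$ are linearly dependent, that is, on
$\RP^2$. We have $G=1$ exactly when $x\perp y$ and $|x|=|y|$, that is, on the
conic $\{\sum z_i^2=0\}$. Both are submanifolds of codimension two, so their
complement $Y$ is connected.

At a point of $Y$ we have $dG=d(\mu\cdot u)$, where $u$ is the value of
$\mu/|\mu|$ at that point, and rotations about $u$ preserve this value. Hence
the flow of $r=G/2$ rotates $x$ and $y$, within the plane they span, through the
angle $\pm\pi t$. For $t\in\Z$ this sends $z$ to $\pm z$. For $t\notin\Z$, the
vector $z$ is an eigenvector of this rotation only if $x\perp y$ and $|x|=|y|$,
which does not happen on $Y$.\qed

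\subsection{The superpotential}
We finish with the motivation for the weight $w_\lambda$; it plays no part in
the proofs. The potential of $T_a$ is
$$
t^{(1-a)/2}z+t^a\,\frac{(1+w)^2}{z^2w},
$$
and its critical points satisfy $w=1$ and $z^3=8\,t^{(3a-1)/2}$; see
\cite[Section~3]{TV}. For $a<1/3$, such a $z$ is not a unit of the usual Novikov
ring. It does have valuation zero if the number $2$ is given the positive
valuation $(1-3a)/6$. This suggests treating divisibility by $2$ as a decrease
in action, which is what $w_\lambda$ does.

\begin{thebibliography}{99}

\bibitem{BEP} P.~Biran, M.~Entov and L.~Polterovich,
\emph{Calabi quasimorphisms for the symplectic ball},
Commun. Contemp. Math. 6 (2004).

\bibitem{EP06} M.~Entov and L.~Polterovich,
\emph{Quasi-states and symplectic intersections},
Comment. Math. Helv. 81 (2006).

\bibitem{EP09} M.~Entov and L.~Polterovich,
\emph{Rigid subsets of symplectic manifolds},
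Compos. Math. 145 (2009).

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono,
\emph{Toric degeneration and non-displaceable Lagrangian tori in
$S^2\times S^2$}, Int. Math. Res. Not. (2012).

\bibitem{GG} V.~Ginzburg and B.~G\"urel,
\emph{Conley conjecture for negative monotone symplectic manifolds},
arXiv:1011.5018.

\bibitem{JK} H.~Jo and J.~Kang,
\emph{Biran decomposition and relative symplectic cohomology},
arXiv:2610.01334.

\bibitem{KS} Y.~Kawamoto and E.~Shelukhin,
\emph{Spectral invariants over the integers}, arXiv:2310.19033.

\bibitem{LeZa} R.~Leclercq and F.~Zapolsky,
\emph{Spectral invariants for monotone Lagrangians}, arXiv:1505.07430.

\bibitem{LoZh} H.~Lou and S.~Zhang,
\emph{Explicit Hamiltonian classification in the $F_4(0)$ toric degeneration of
$\CP^2$}, arXiv:2608.04535.

\bibitem{MS} D.~McDuff and D.~Salamon,
\emph{$J$-holomorphic curves and symplectic topology}, second edition,
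Amer. Math. Soc., 2012.

\bibitem{OU} J.~Oakley and M.~Usher,
\emph{On certain Lagrangian submanifolds of $S^2\times S^2$ and $\CP^n$},
Algebr. Geom. Topol. 16 (2016).

\bibitem{Os} Y.~Ostrover,
\emph{A comparison of Hofer's metrics on Hamiltonian diffeomorphisms and
Lagrangian submanifolds}, Commun. Contemp. Math. 5 (2003).

\bibitem{Se} S.~Seyfaddini,
\emph{Spectral killers and Poisson bracket invariants},
J. Mod. Dyn. 9 (2015).

\bibitem{St} M.~Struwe,
\emph{Existence of periodic solutions of Hamiltonian systems on almost every
energy surface}, Bol. Soc. Brasil. Mat. 20 (1990).

\bibitem{TV} D.~Tonkonog and R.~Vianna,
\emph{Low-area Floer theory and non-displaceability}, arXiv:1511.00891.

\bibitem{Wu} W.~Wu,
\emph{On an exotic Lagrangian torus in $\CP^2$},
Compos. Math. 151 (2015); arXiv:1201.2446.

\end{thebibliography}

\end{document}
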